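\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\add}{\mathrm{Add}}
\newcommand{\col}{\mathrm{Col}}
\newcommand{\restrict}{\upharpoonright}

\begin{document}

\title{A short proof of stationary reflection with large continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Gilton and Krueger
that, relative to a Mahlo cardinal, stationary reflection at $\omega_2$ is
consistent with $2^\omega = \omega_3$. The Harrington--Shelah theorem is
proved along the way, by one induction carried out for one elementary
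embedding.
\end{abstract}

\maketitle

A set $S \subseteq \omega_2 \cap \cof(\omega)$ \emph{reflects} if
$S \cap \gamma$ is stationary in $\gamma$ for some
$\gamma \in \omega_2 \cap \cof(\omega_1)$, and is \emph{nonreflecting}
otherwise. \emph{Stationary reflection at $\omega_2$} is the statement that
every nonreflecting set is nonstationary. Harrington and Shelah \cite{HS}
showed that this statement has the consistency strength of a Mahlo cardinal.
Their model, which satisfies $\textsf{CH}$, is obtained by a L\'evy collapse
followed by an iteration which shoots a club through the complement of each
nonreflecting set.

Using a mixed support iteration, Gilton and Krueger \cite{GK1} proved that a
Mahlo cardinal also suffices for stationary reflection at $\omega_2$ together
with $2^\omega = \omega_3$. Neeman then showed that adding Cohen reals
preserves stationary reflection \cite[Theorem 3.1]{GK2}, and Honzik and
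Stejskalov\'a extended this to all c.c.c.\ posets by a very brief argument
\cite[Theorem 4.11]{HSt}. The shortest route to the Gilton--Krueger theorem
has therefore been to prove the Harrington--Shelah theorem and then add Cohen
reals. Almost all of the work on that route goes into showing that the club
shooting iteration is distributive. An alternative sketched by Gitik and
Shelah \cite[after Corollary 1.15]{GS} shoots the clubs before collapsing, but
it needs the same kind of iteration.

In this paper we simplify the proof of distributivity. The forcing is not new,
and neither is the plan, which is that of \cite{HS}: a transitive collapse of
the iteration has a closed dense subset in an intermediate model, and the rest
of the L\'evy collapse provides a generic filter for it. The detailed account
in \cite[Section 2]{GK2} carries out this plan by a simultaneous induction on
two hypotheses. One says that the initial segments of the iteration are
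distributive. The other says that their images under the collapses of
stationarily many models are equivalent to $\add(\omega_2)$. Each is used to
prove the other, by way of master conditions and an elementary embedding lifted
through the club shooting.

We break this mutual dependence by changing what is required of the names in
the iteration. We ask only that the ordinals which any \emph{single condition}
puts into the set form a nonreflecting set, and we call such names
\emph{sparse}. Sparseness refers only to sets in the model over which we
iterate, so it can be used before anything is known about cardinal
preservation. As a result, distributivity disappears from the induction. It is
obtained at the end, for the whole iteration at once, from the elementarity of
one embedding. That embedding is never lifted through the club shooting, and no
classification of closed posets is needed. We only take a descending
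$\omega_1$-sequence of conditions, read off from the collapse, and apply
sparseness to a lower bound of its image.

\bigskip

The prerequisites are the $\Delta$-system lemma, the basic properties of the
L\'evy collapse, the lifting criterion for elementary embeddings, and the
following textbook facts (see \cite{cummings} and \cite{jech}).
\begin{enumerate}
\item[(A)] If $\cf(\gamma) > \omega$, then countably closed forcing preserves
the stationarity of subsets of $\gamma \cap \cof(\omega)$.
\item[(B)] If $\cf(\gamma) > \omega$ and a c.c.c.\ poset forces that $\dot c$
is club in $\gamma$, then it forces $d \subseteq \dot c$ for some ground model
club $d \subseteq \gamma$.
\item[(C)] Let $e : \C \to \q$ be a \emph{projection}. That is, $e$ preserves
the order and the top element, and whenever $p \le e(t)$ there is $t' \le t$
with $e(t') \le p$. If $g$ is $V$-generic on $\C$, then $e[g]$ generates a
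$V$-generic filter $K$ on $\q$, and $g$ is $V[K]$-generic on
$\{ t \in \C : e(t) \in K \}$.
\end{enumerate}
A poset is \emph{$\omega_2$-distributive} if any $\omega_1$ many of its dense
open subsets have dense intersection. Such a poset adds no
$\omega_1$-sequences of ordinals.

Section 1 treats club shooting iterations in general. Section 2 shows that,
after a Mahlo cardinal is collapsed, every iteration with sparse names is
$\omega_2$-distributive. Section 3 deduces the theorem.

\section{Club Shooting Iterations}

In this section $\omega_2$ and $\cof(\omega)$ are always computed in the ground
model. A \emph{simple name} for a poset $\p$ is a set
$\dot S \subseteq (\omega_2 \cap \cof(\omega)) \times \p$. For $r \in \p$, let
$$
\dot S[r] := \{ \alpha : (\alpha,s) \in \dot S \text{ for some } s \ge r \}.
$$
We regard $\dot S$ as a $\p$-name, whose interpretation by a filter $H$ is
$\bigcup_{r \in H} \dot S[r]$. Thus $p \Vdash \alpha \notin \dot S$ exactly
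when $p$ is incompatible with every $s$ such that $(\alpha,s) \in \dot S$.

\begin{definition}\label{iteration}
A \emph{club shooting iteration} is a sequence
$\langle \p_\xi, \dot S_\eta : \xi \le \beta, \ \eta < \beta \rangle$ in which
each $\dot S_\eta$ is a simple name for $\p_\eta$, and $\p_\xi$ consists of the
functions $p$ with $\dom(p) \subseteq \xi$ and $|\dom(p)| \le \omega_1$ such
that for all $\eta \in \dom(p)$:
\begin{enumerate}
\item $p(\eta)$ is a nonempty, closed, bounded subset of $\omega_2$;
\item $p \restrict \eta$ is in $\p_\eta$ and forces
$p(\eta) \cap \dot S_\eta = \emptyset$.
\end{enumerate}
We read $p(\eta)$ as $\emptyset$ when $\eta \notin \dom(p)$, and let $q \le p$
if $q(\eta)$ end-extends $p(\eta)$ for all $\eta$.
\end{definition}

This definition is absolute for transitive models of
$\textsf{ZFC} - \textsf{Powerset}$ which contain $\omega_2$ and are closed
under $\omega_1$-sequences. Indeed, such a model contains all the candidate
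functions $p$, and the forcing statement in (2) only asserts that certain
conditions are incompatible.

Fix a club shooting iteration of length $\beta$. Call $F \subseteq \p_\beta$
\emph{coherent} if $|F| \le \omega_1$ and, for each $\eta$, the sets $p(\eta)$
for $p \in F$ are linearly ordered by end-extension. Let $\bigwedge F$ be the
function on $\bigcup_{p \in F} \dom(p)$ whose value at $\eta$ is the closure of
$\bigcup_{p \in F} p(\eta)$. Taking the closure adds at most one point, the
supremum. If it does add that point, we call $\eta$ a \emph{limit coordinate}
of $F$.

\begin{lemma}\label{glb}
Let $F$ be coherent and let $r = \bigwedge F$. Suppose that for each limit
coordinate $\eta$, if $r \restrict \eta \in \p_\eta$ then
$r \restrict \eta \Vdash \max r(\eta) \notin \dot S_\eta$. Then $r$ is a
condition, and it is the greatest lower bound of $F$.
\end{lemma}

\begin{proof}
We check Definition \ref{iteration}(2) by induction on $\eta \in \dom(r)$. By
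the inductive hypothesis $r \restrict \eta \in \p_\eta$. It extends
$p \restrict \eta$ for each $p \in F$, so it forces
$\bigcup_{p \in F} p(\eta)$ to be disjoint from $\dot S_\eta$. The one possible
remaining point of $r(\eta)$ is covered by assumption. Finally, a closed set
which end-extends every $p(\eta)$ also end-extends $r(\eta)$.
\end{proof}

\begin{lemma}\label{basic}
\begin{enumerate}
\item Every descending sequence in $\p_\beta$ of length $\omega_1$ has a lower
bound.
\item If $2^{\omega_1} = \omega_2$, then $\p_\beta$ is $\omega_3$-c.c.
\item If $H$ is generic on $\p_\beta$ and $\eta < \beta$, then
$\bigcup_{p \in H} p(\eta)$ is a closed unbounded subset of $\omega_2$ which is
disjoint from $\dot S_\eta^H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The point added at a limit coordinate has cofinality $\omega_1$, and simple
names mention only ordinals of cofinality $\omega$. So Lemma \ref{glb} applies.

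(2) By the $\Delta$-system lemma, among any $\omega_3$ conditions there are two
which agree on the common part of their domains. They form a coherent set with
no limit coordinates, so they are compatible.

(3) Appending a large successor ordinal to $p(\eta)$ turns $p$ into a stronger
condition. Hence the union is unbounded, and it is closed because the order is
end-extension. If $\alpha$ lay in both sets, then some $r \in H$ would have
$\alpha \in r(\eta) \cap \dot S_\eta[r]$. But then
$r \restrict \eta \Vdash \alpha \in \dot S_\eta$, contrary to Definition
\ref{iteration}(2).
\end{proof}

The next proposition and its dense set belong to the Harrington--Shelah
argument; compare \cite[Lemma 2.1]{GK2} and \cite[Proposition 2.9]{GK1}.

\begin{proposition}\label{closed}
Suppose that for all $\eta < \beta$, $\p_\eta$ forces that $\dot S_\eta$ is
nonstationary. Then there is a dense set $D \subseteq \p_\beta$ such that every
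descending sequence in $D$ of length less than $\omega_2$ has a greatest lower
bound, which lies in $D$.
\end{proposition}

\begin{proof}
Fix $\p_\eta$-names $\dot E_\eta$ for closed unbounded subsets of $\omega_2$
disjoint from $\dot S_\eta$, and let
$$
D := \{ p \in \p_\beta : p \restrict \eta \Vdash \max p(\eta) \in \dot E_\eta
\text{ for all } \eta \in \dom(p) \}.
$$
Let $F \subseteq D$ be descending of length less than $\omega_2$, and let
$r = \bigwedge F$. If $\eta \in \dom(r)$ and $r \restrict \eta$ is a condition,
then it forces into $\dot E_\eta$ all the ordinals $\max p(\eta)$ for
$p \in F$, and hence also their supremum $\max r(\eta)$. So by Lemma \ref{glb},
$r$ is the greatest lower bound of $F$, and $r \in D$.

We show by induction on $\xi \le \beta$ that $D \cap \p_\xi$ is dense in
$\p_\xi$. Given $p \in \p_\xi$, we build a descending sequence
$\langle q_\eta : \eta \in \dom(p) \rangle$ with
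$q_\eta \in D \cap \p_{\eta+1}$ and $q_\eta \le p \restrict (\eta+1)$. At step
$\eta$, the greatest lower bound of the earlier terms (the empty function, if
there are none) lies in $\p_\eta$ and extends $p \restrict \eta$. Extend it to
some $s \in \p_\eta$ which forces a particular ordinal $\alpha > \max p(\eta)$
into $\dot E_\eta$. By the inductive hypothesis we may take $s \in D$. Let
$q_\eta := s \cup \{ (\eta, \, p(\eta) \cup \{\alpha\}) \}$. The greatest lower
bound of the whole sequence is in $D \cap \p_\xi$ and extends $p$.
\end{proof}

\section{Sparse Names and Distributivity}

\begin{definition}
A simple name $\dot S$ for a poset $\p$ is \emph{sparse} if $\dot S[r]$ is
nonreflecting for every $r \in \p$.
\end{definition}

From now on $\kappa$ is a Mahlo cardinal in $V$. For $\delta \le \kappa$, we
take $\col(\omega_1,<\! \delta)$ to be the countable support product of the
trees ${}^{<\omega_1}\alpha$ for $0 < \alpha < \delta$. It is countably closed.
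If $\delta$ is inaccessible, then it is $\delta$-c.c., has size $\delta$, and
forces $2^{\omega_1} = \omega_2 = \delta$. Let $G$ be $V$-generic on
$\col(\omega_1,<\! \kappa)$, and let
$G_\delta := G \cap \col(\omega_1,<\! \delta)$. No model between $V$ and $V[G]$
has new countable sequences of ordinals, so all these models agree about
$\omega_1$ and $\cof(\omega)$.

The Mahloness of $\kappa$ is used only in the following standard lemma; see
\cite{HLN} for embeddings of this kind.

\begin{lemma}\label{embedding}
Let $x \in V[G]$, and let $\theta$ be a large enough regular cardinal. There
are a $V$-inaccessible $\delta < \kappa$, a transitive set $M \in V[G_\delta]$,
and an elementary embedding $j : M \to H(\theta)^{V[G]}$ in $V[G]$ such that:
\begin{enumerate}
\item $j$ has critical point $\delta$, $j(\delta) = \kappa$, and $x$ is in the
range of $j$;
\item in $V[G_\delta]$, $M$ has size $\delta$ and is closed under
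$\omega_1$-sequences.
\end{enumerate}
\end{lemma}

\begin{proof}
In $V$, let $\dot x \in H(\theta)$ be a name for $x$. Build a continuous
increasing chain $\langle N_i : i < \kappa \rangle$ of elementary submodels of
$H(\theta)$ of size less than $\kappa$, with $\kappa, \dot x \in N_0$, so that
$N_{i+1}$ contains $i$ and all sequences from $N_i$ of length at most $i$. For
club many $\delta$ we have $N_\delta \cap \kappa = \delta$ and $|N_i| < \delta$
for all $i < \delta$. Choose such a $\delta$ which is inaccessible. Then
$N_\delta$ has size $\delta$ and is closed under sequences of length less than
$\delta$.

Let $j : M_0 \to N_\delta$ invert the transitive collapse. It sends
$\col(\omega_1,<\! \delta)$ to $\col(\omega_1,<\! \kappa)$ and fixes each
condition of the former. So it lifts to an elementary embedding of
$M := M_0[G_\delta]$ into $H(\theta)^V[G] = H(\theta)^{V[G]}$, and (1) holds.
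By the $\delta$-c.c., an $\omega_1$-sequence from $M$ in $V[G_\delta]$ has a
name built from fewer than $\delta$ many elements of $M_0$. That name is in
$M_0$, which gives (2).
\end{proof}

The next lemma is a concrete form of the well-known fact that the collapse
absorbs countably closed posets. We prove it directly.

\begin{lemma}\label{sequence}
Let $\delta < \kappa$ be inaccessible in $V$. In $V[G_\delta]$, let $\q$ be a
poset of size at most $\delta$ with a dense subset $D$ such that every
countable descending sequence in $D$ has a greatest lower bound, which lies in
$D$. Let $\dot S$ be a simple name for $\q$ which some condition forces to be
stationary in $\delta$. Then in $V[G]$ there is a descending sequence
$\langle q_i : i < \omega_1 \rangle$ in $\q$ such that
$\bigcup_{i < \omega_1} \dot S[q_i]$ is stationary in $\delta$.
\end{lemma}

\begin{proof}
In $V[G_\delta]$, fix $q \in D$ forcing that $\dot S$ is stationary, and write
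$D = \{ d_\alpha : \alpha < \delta \}$. Define
$e : {}^{<\omega_1}\delta \to D$ by recursion. Let $e(\emptyset) := q$, take
greatest lower bounds at limit lengths, and let
$$
e(t^\frown \alpha) :=
\begin{cases}
d_\alpha & \text{if } d_\alpha \le e(t), \\
e(t) & \text{otherwise.}
\end{cases}
$$
Every member of $D$ below $e(t)$ has the form $e(t^\frown \alpha)$, so $e$ is a
projection to the part of $\q$ below $q$.

Let $f : \omega_1 \to \delta$ be the function added by $G$ at coordinate
$\delta$, and let $q_i := e(f \restrict i)$. By (C), the $q_i$ generate a
$V[G_\delta]$-generic filter $K$ on $\q$ containing $q$. So
$S := \dot S^K = \bigcup_i \dot S[q_i]$ is stationary in $V[G_\delta][K]$.

Also by (C), $V[G_\delta][f]$ is a generic extension of $V[G_\delta][K]$ by the
poset $\{ t : e(t) \in K \}$. This poset is countably closed. For if
$t_0 \subseteq t_1 \subseteq \cdots$ belong to it, then a single $q_i$ lies
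below every $e(t_n)$, and hence below their greatest lower bound
$e(\bigcup_n t_n)$. The remaining coordinates of the collapse, which lead from
$V[G_\delta][f]$ to $V[G]$, are countably closed as well. By (A), $S$ is
stationary in $V[G]$.
\end{proof}

\begin{proposition}\label{main}
In $V[G]$, let
$\langle \p_\xi, \dot S_\eta : \xi \le \beta, \ \eta < \beta \rangle$ be a club
shooting iteration in which every $\dot S_\eta$ is sparse. Then $\p_\beta$ is
$\omega_2$-distributive.
\end{proposition}

\begin{proof}
Apply Lemma \ref{embedding} with $x$ equal to the iteration, and let
$\langle \q_\xi, \dot T_\eta : \xi \le \bar\beta, \ \eta < \bar\beta \rangle$
be its preimage under $j$. By the closure of $M$, this is a club shooting
iteration in $V[G_\delta]$, where $\delta = \omega_2$. We claim that for every
$\eta < \bar\beta$, $\q_\eta$ forces over $V[G_\delta]$ that $\dot T_\eta$ is
nonstationary.

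Suppose not, and let $\eta$ be the least counterexample. Proposition
\ref{closed}, applied in $V[G_\delta]$ to the first $\eta$ stages, shows that
$\q_\eta$ and $\dot T_\eta$ satisfy the hypotheses of Lemma \ref{sequence}. So
in $V[G]$ there is a descending sequence $\langle q_i : i < \omega_1 \rangle$
in $\q_\eta$ such that $\bigcup_i \dot T_\eta[q_i]$ is stationary in $\delta$.
By Lemma \ref{basic}(1), the descending sequence
$\langle j(q_i) : i < \omega_1 \rangle$ has a lower bound
$r \in \p_{j(\eta)}$. Since $j$ is the identity on $\delta$,
$$
\dot T_\eta[q_i] \subseteq \dot S_{j(\eta)}[j(q_i)] \subseteq
\dot S_{j(\eta)}[r] \qquad \text{for all } i < \omega_1.
$$
Hence $\dot S_{j(\eta)}[r] \cap \delta$ is stationary in $\delta$. As $\delta$
has cofinality $\omega_1$ in $V[G]$, this contradicts the sparseness of
$\dot S_{j(\eta)}$, and the claim follows.

By the claim and Proposition \ref{closed}, $\q_{\bar\beta}$ is
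$\omega_2$-distributive in $V[G_\delta]$. Being dense and being open are
absolute, so it is $\omega_2$-distributive in $M$. By elementarity, $\p_\beta$
is $\omega_2$-distributive in $H(\theta)^{V[G]}$, and therefore in $V[G]$.
\end{proof}

\section{The Consistency Theorem}

A Mahlo cardinal remains Mahlo in $L$, so the assumption of $\textsf{GCH}$
below does not affect the consistency result.

\begin{thm}
Assume that $\kappa$ is Mahlo and $\textsf{GCH}$ holds. There is a generic
extension in which $\kappa = \omega_2$, $2^\omega = \omega_3$, and every
stationary subset of $\omega_2 \cap \cof(\omega)$ reflects to some ordinal in
$\omega_2 \cap \cof(\omega_1)$.
\end{thm}

\begin{proof}
In $V[G]$ we have $2^{\omega_1} = \omega_2$ and $2^{\omega_2} = \omega_3$. List
$H(\omega_3)$ as $\langle x_\eta : \eta < \omega_3 \rangle$, with each element
appearing cofinally often. Define a club shooting iteration of length
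$\omega_3$ by letting $\dot S_\eta := x_\eta$ if $x_\eta$ is a sparse simple
name for $\p_\eta$, and $\dot S_\eta := \emptyset$ otherwise. By Proposition
\ref{main} and Lemma \ref{basic}(2), $\p := \p_{\omega_3}$ is
$\omega_2$-distributive and $\omega_3$-c.c., so it preserves cardinals and
cofinalities. Let $H$ be $V[G]$-generic on $\p$.

We first show that every nonreflecting set $T \in V[G][H]$ is nonstationary.
Choose a name $\dot T$ for $T$ which all conditions force to be nonreflecting.
By the chain condition we may take $\dot T$ to be a simple name of size at most
$\omega_2$. This name is sparse. Indeed, each $r \in \p$ forces
$\dot T[r] \subseteq \dot T$, so for $\gamma \in \omega_2 \cap \cof(\omega_1)$
it forces that some club of $\gamma$ avoids $\dot T[r]$. By distributivity,
such a club exists in $V[G]$. Now $\dot T \in H(\omega_3)$, and $\dot T$ is a
sparse simple name for $\p_\eta$ for all large $\eta < \omega_3$. So
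$\dot T = \dot S_\eta$ for some $\eta$, and $T$ is nonstationary by Lemma
\ref{basic}(3).

Finally, force over $V[G][H]$ with $\add(\omega,\omega_3)$. We have
$(\kappa^+)^\omega = \kappa^+$ in $V$, and $V[G][H]$ has no new countable
sequences of ordinals, so $2^\omega = \omega_3$ in the extension. Reflection is
preserved by the argument of \cite{HSt}, which we repeat. Let $\dot S$ be an
$\add(\omega,\omega_3)$-name which all conditions force to be nonreflecting,
and in $V[G][H]$ let
$$
T := \{ \alpha : \text{some condition forces } \alpha \in \dot S \}
\subseteq \omega_2 \cap \cof(\omega).
$$
For each $\gamma \in \omega_2 \cap \cof(\omega_1)$, (B) gives a club
$d \subseteq \gamma$ in $V[G][H]$ which all conditions force to be disjoint
from $\dot S$. This means that $d \cap T = \emptyset$. So $T$ is nonreflecting
in $V[G][H]$, and hence nonstationary. Since $\dot S$ is forced to be a subset
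of $T$, it is forced to be nonstationary.
\end{proof}

Adding $\lambda$ Cohen reals in the last step gives stationary reflection with
$2^\omega = \lambda$, for any cardinal $\lambda \ge \kappa$ of uncountable
cofinality.

\begin{thebibliography}{9}

\bibitem{cummings}
J.~Cummings.
\newblock Iterated forcing and elementary embeddings.
\newblock In {\em Handbook of Set Theory}, pages 775--883. Springer, 2010.

\bibitem{GK1}
T.~Gilton and J.~Krueger.
\newblock The Harrington--Shelah model with large continuum.
\newblock arXiv:1801.00529.

\bibitem{GK2}
T.~Gilton and J.~Krueger.
\newblock A note on the eightfold way.
\newblock arXiv:1901.02940.

\bibitem{GS}
M.~Gitik and S.~Shelah.
\newblock Cardinal preserving ideals.
\newblock arXiv:math/9605234.

\bibitem{HS}
L.~Harrington and S.~Shelah.
\newblock Some exact equiconsistency results in set theory.
\newblock {\em Notre Dame J. Formal Logic}, 26(2):178--188, 1985.

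\bibitem{HLN}
P.~Holy, P.~L\"ucke, and A.~Njegomir.
\newblock Small embedding characterizations for large cardinals.
\newblock arXiv:1708.06103.

\bibitem{HSt}
R.~Honzik and \v{S}.~Stejskalov\'a.
\newblock Small $\mathfrak{u}(\kappa)$ at singular $\kappa$ with compactness at
$\kappa^{++}$.
\newblock arXiv:1910.14391.

\bibitem{jech}
T.~Jech.
\newblock {\em Set Theory}.
\newblock Third millennium edition. Springer, 2003.

\end{thebibliography}

\end{document}
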